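\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{defprop}[theorem]{Definition-Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\ld}{\backslash}

\title{Weil's theorem on birational laws for Moufang loops}
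\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
By a theorem of Weil, an associative birational law of composition on a variety comes from an algebraic group. Grishkov and Nagy showed that the analogous statement is false for Bol loops. We prove that it is true for Moufang loops over every field, and we prove its relative form, due to Artin for groups, over every base scheme. Both results follow from a necessary and sufficient condition for a strict birational quasigroup law to extend to an everywhere defined law. The classical construction identifies a group with its group of left translations. We work instead with pairs of left and right translations, and we transport identities by specialization. For Bol laws, where a global loop need not exist, we show in every characteristic that the quotients of left translations still generate an algebraic group. It follows that connected algebraic Bol loops are quasi-projective and satisfy Chevalley's structure theorem.
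\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a variety over a field $k$. A \emph{birational quasigroup law} on $X$ is a rational map $X\times X\dashrightarrow X$, $(x,y)\mapsto xy$, such that $(x,y)\mapsto(x,xy)$ and $(x,y)\mapsto(xy,y)$ are birational. Weil \cite{Wei55} proved that an associative law of this kind is birationally the multiplication of an algebraic group. Artin \cite{Art70} extended the theorem to an arbitrary base scheme, and in that form it is used to construct split reductive group schemes and N\'eron models \cite{BLR90}. A sheaf-theoretic treatment is given by Edixhoven and Romagny \cite{ER15}, and an abstract version on a site by O'Gorman \cite{OG26}. All of these results assume associativity.

The nonassociative structures closest to groups are the \emph{Moufang loops}, defined by the identity
\begin{equation}\label{eq:moufang}
(xy)(zx)=(x(yz))x.
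\end{equation}
The units of an octonion algebra are the basic example, and Moufang loops also arise from cubic hypersurfaces \cite{Man86}. Their analytic theory is parallel to that of Lie groups: Kuz'min \cite{Kuz71} integrated Mal'cev algebras to local analytic Moufang loops, and Kerdman \cite{Ker79} showed that these local loops are global. On the algebraic side, the commutative case was developed by Nagy \cite{Nag03}. Grishkov and Nagy \cite{GN11} studied the wider class of \emph{Bol loops}, defined, up to exchanging left and right, by
\begin{equation}\label{eq:bol}
x(y(xz))=(x(yx))z.
\end{equation}
They constructed local algebraic Bol loops that are not birationally equivalent to any algebraic loop. Thus Weil's theorem holds for groups and fails for Bol loops. To our knowledge, the intermediate case of Moufang loops has remained open, even over $\mathbb{C}$. Our first result settles it.

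\begin{theorem}\label{thm:field}
Let $X$ be a variety over an arbitrary field $k$, with a birational quasigroup law satisfying \eqref{eq:moufang} as an identity of rational maps. There exist an algebraic Moufang loop $M$ over $k$ and a birational map $j:X\dashrightarrow M$ such that
\begin{itemize}
\item[(i)] $j(xy)=j(x)j(y)$ as rational maps on $X\times X$;
\item[(ii)] $M$ is smooth and quasi-projective.
\end{itemize}
The pair $(M,j)$ is unique up to unique isomorphism. Moreover, if $k$ is algebraically closed, then
\begin{itemize}
\item[(1)] the left and right translations of $M$ generate a connected algebraic group, which acts regularly on $M$;
\item[(2)] there is a surjective homomorphism from $M$ to an abelian variety whose kernel is smooth, connected and affine.
\end{itemize}
\end{theorem}

The existence of $M$ comes from a criterion that applies to any law and over any base. Let $X$ be a separated, faithfully flat and locally finitely presented scheme over a scheme $S$, whose fibers have no embedded components. As in Artin's theorem, we consider \emph{strict} laws (Definition~\ref{def:strict}); over a field every law becomes strict after shrinking $X$. For a strict law, each $a\in X(T)$ has translations $L_a:x\mapsto ax$ and $R_a:x\mapsto xa$, which are $T$-birational automorphisms of $X_T$.

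Let $w(a_1,\dots,a_n)$ be an expression in the multiplication and the two divisions in which each variable occurs once. It is defined on an $S$-dense open subscheme of $X^n$. We call the law \emph{nondegenerate} if, for every such $w$, the translations $L_{w(a)}$ and $R_{w(a)}$ extend to families of birational automorphisms parametrized by the whole of $X^n$. A \emph{solution} of the law is a quasigroup $M$ in the category of separated, flat and locally finitely presented algebraic spaces over $S$, together with an $S$-dense open immersion $X\hookrightarrow M$ that respects multiplication.

\begin{theorem}\label{thm:base}
A strict birational quasigroup law on $X/S$ has a solution if and only if it is nondegenerate. Moreover,
\begin{itemize}
\item[(1)] a solution is unique up to unique isomorphism, and it is smooth over $S$ if $X$ is;
\item[(2)] every identity that holds generically on $X$ holds on a solution;
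\item[(3)] a strict law that satisfies \eqref{eq:moufang} generically is nondegenerate, and its solution is a Moufang loop over $S$.
\end{itemize}
\end{theorem}

In the associative case one takes for $M$ the group generated by the $L_a$. For a Moufang loop this group is in general larger than the loop. We use the pairs $(L_a,R_a)$ instead. If $c=ab$, the Moufang identity gives
\begin{equation}\label{eq:words}
L_c=R_aL_aL_bR_a^{-1},\qquad R_c=R_bL_bR_aL_b^{-1}.
\end{equation}
These equations express any one of the three pairs as group words in the other two, and the words make sense even where the law is undefined. Once the quasigroup structure is in place, our proof of representability follows \cite[\S3]{ER15}.

Although a Bol law need not have a solution, it does determine an algebraic group.

\begin{theorem}\label{thm:bol}
Let $k$ be an algebraically closed field of any characteristic.
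\begin{itemize}
\item[(1)] Let $X$ be a smooth variety with a strict birational quasigroup law that satisfies \eqref{eq:bol} generically. Then the maps $L_aL_b^{-1}$, for $a,b\in X(k)$, generate a connected algebraic subgroup of $\Bir(X)$.
\item[(2)] Let $Q$ be an algebraic Bol loop. Its left translations generate a connected algebraic group acting regularly on $Q$. The variety $Q$ is quasi-projective, and there is a surjective homomorphism from $Q$ to an abelian variety whose kernel is smooth, connected and affine.
\end{itemize}
\end{theorem}

Bol loops with algebraic multiplication group are studied in \cite{GN11}; by (2), this property is automatic for connected algebraic Bol loops. The closest earlier finiteness theorem that we know is due to Takahashi \cite{Tak16}. It concerns transvection groups of normal quandle varieties with a dense orbit, and its proof is in characteristic zero. In positive characteristic, infinitesimal translations of bounded order do not obviously control the group. We show that they control it modulo its second center, and we bound the second center by means of commutators.

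Section~\ref{sec:laws} collects the basic facts on birational laws. Section~\ref{sec:solution} proves the criterion in Theorem~\ref{thm:base}, and Section~\ref{sec:moufang} applies it to Moufang laws. Section~\ref{sec:mlt} treats multiplication groups and proves Theorem~\ref{thm:bol}. The proof of Theorem~\ref{thm:field} is completed in Section~\ref{sec:descent}. The appendix contains the algebraicity criterion for groups of birational maps that we need.

\subsection{Notation and conventions}
A \emph{variety} is a geometrically integral separated scheme of finite type over a field. Algebraic groups are smooth. Products of $S$-schemes are taken over $S$. Sheaves, and the word ``locally'' applied to their sections, refer to the fppf topology. Maps are composed from right to left, and $[g,h]=ghg^{-1}h^{-1}$.

A \emph{quasigroup} has three binary operations $\cdot\,$, $\ld$, $/$ subject to
\begin{equation}\label{eq:quasigroup}
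x\ld(xy)=y,\qquad x(x\ld z)=z,\qquad (xy)/y=x,\qquad (z/y)y=z.
\end{equation}
A \emph{loop} is a quasigroup with a two-sided unit. An \emph{algebraic loop} is a loop in the category of varieties, so it is connected and its three operations are morphisms. It is smooth, since translations act transitively on geometric points. Every Moufang loop satisfies \eqref{eq:bol} and its mirror image $((zx)y)x=z((xy)x)$; see \cite[Chapter~IV]{Pfl90}.

\section{Birational quasigroup laws}\label{sec:laws}

\subsection{Setup}\label{sub:setup}
Let $S$ be a scheme. Let $X\to S$ be separated, faithfully flat and locally of finite presentation, with fibers that have no embedded components.

An open subscheme of a $T$-scheme is \emph{$T$-dense} if it is schematically dense after every base change $T'\to T$. Finite intersections and products of $T$-dense open subschemes are $T$-dense. A $T$-dense open subscheme of $X_T$ is an fppf cover of $T$, so it has sections locally on $T$.

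For an $S$-scheme $T$, let $\cB(T)$ be the group of $T$-birational automorphisms of $X_T$. Its elements are isomorphisms between $T$-dense open subschemes, two of them being identified if they agree on a $T$-dense open subscheme. The functor $\cB$ is a sheaf of groups \cite[Lemma~3.7]{ER15}. Since $X$ is separated, two representatives of the same element agree wherever both are defined.

\begin{lemma}\label{lem:density}
Let $T\to T_0$ be a morphism of $S$-schemes, and let $T'\subset T$ be a $T_0$-dense open subscheme. Then $\cB(T)\to\cB(T')$ is injective.
\end{lemma}

\begin{proof}
Represent two elements of $\cB(T)$ by morphisms on the same $T$-dense open subscheme $E\subset X_T$. If they have the same image in $\cB(T')$, the two morphisms agree on $E\cap X_{T'}$. The inclusion $X_{T'}\subset X_T$ is the base change of $T'\subset T$ along $X_{T_0}\to T_0$, so it is schematically dense. As $X$ is separated, the morphisms agree on $E$.
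\end{proof}

\subsection{Strict laws}
The next definition is that of a strict birational group law \cite[Definition~3.4]{ER15} with associativity omitted.

\begin{definition}\label{def:strict}
A \emph{strict birational quasigroup law} on $X/S$ is a subscheme $W\subset X^3$ such that each of the three projections $W\to X^2$ is an open immersion whose image is $X$-dense for both projections $X^2\to X$.
\end{definition}

For a point $(x,y,z)$ of $W$ we write $z=xy$, $y=x\ld z$ and $x=z/y$. Each operation $\star\in\{\cdot,\ld,/\}$ is thus a morphism $U_\star\to X$ on an $S$-dense open subscheme $U_\star\subset X^2$. In all three cases, $(x,y)\mapsto(x\star y,y)$ is an isomorphism of $U_\star$ onto an $S$-dense open subscheme of $X^2$.

For $a\in X(T)$, the pullback of $W$ along $a$ in the first coordinate is the graph of an element $L_a\in\cB(T)$. The second coordinate gives $R_a\in\cB(T)$ in the same way. We obtain a morphism of sheaves
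\[
\phi:X\longrightarrow\cB\times\cB,\qquad a\longmapsto(L_a,R_a).
\]
It is a monomorphism. Indeed, if $L_a=L_b$, choose locally a section $x$ with $(a,x),(b,x)\in U_\cdot$; then $a=(ax)/x=(bx)/x=b$.

\begin{lemma}\label{lem:strict}
Let $X$ be a variety with a birational quasigroup law. Every dense open subset of $X$ contains a smooth dense open subset $X'$ on which the law is given by a strict law.
\end{lemma}

\begin{proof}
We may replace $X$ by the smooth locus of the given open subset. Let $W\subset X^3$ be a dense open subset of the graph of the law on which the three projections to $X^2$ are open immersions. The three coordinate maps $p_i:W\to X$ are open. Put $X'=\bigcap_ip_i(W)$ and $W'=W\cap X'^3$.

Let $a$ be a geometric point of $X'$. The fiber $p_i^{-1}(a)$ is nonempty, and each of the two other coordinates identifies it with an open subset of the geometrically irreducible scheme $X$. Hence $p_i^{-1}(a)\cap W'$ is nonempty, and its images under those two coordinates are dense in $X'$. This is the required density on fibers, which suffices by \cite[Proposition~3.2]{ER15}.
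\end{proof}

\subsection{Terms and identities}
Fix a strict law on $X/S$. A \emph{term} $w(x_1,\dots,x_n)$ is an expression built from the variables with the three operations. Let $D_w\subset X^n$ be the open subscheme on which each operation $\star$ in $w$ is applied to a point of $U_\star$. Then $w$ defines a morphism $D_w\to X$. An identity $v=v'$ in $n$ variables \emph{holds generically} if $v$ and $v'$ agree on an open subscheme of $D_v\cap D_{v'}$ that is $S$-dense in $X^n$.

For example, the identities \eqref{eq:quasigroup} hold generically. Both sides of \eqref{eq:moufang} and of \eqref{eq:bol} have $S$-dense domain: in each product that occurs, the two factors are two of the components of an $S$-birational automorphism of $X^3$.

A term is \emph{linear} if each of its variables occurs exactly once. Whenever we combine several linear terms, we take their sets of variables to be disjoint.

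\begin{lemma}\label{lem:linear}
Let $w_1,\dots,w_m$ be linear terms with $n$ variables in total, and let $O\subset X^m$ be an $S$-dense open subscheme. The inverse image of $O$ under $(w_1,\dots,w_m):\prod_iD_{w_i}\to X^m$ is $S$-dense in $X^n$.
\end{lemma}

\begin{proof}
We claim that, for a linear term $w$ in $n$ variables, $D_w$ is $S$-dense and $w$ is the first component of an isomorphism from $D_w$ onto an $S$-dense open subscheme of $X^n$. This is clear for a variable. For $w\star w'$, take the product of the isomorphisms for $w$ and $w'$, restrict it to the locus where $(w,w')\in U_\star$, and compose with $(x,y)\mapsto(x\star y,y)$ in these two coordinates. This proves the claim by induction. The lemma follows by taking the product of the isomorphisms for the $w_i$.
\end{proof}

\begin{definition}
The law is \emph{nondegenerate} if, for every linear term $w$ in $n$ variables, the section $\phi\circ w$ of $\cB\times\cB$ over $D_w$ extends to a section $\phi_w=(\lambda_w,\rho_w)$ over $X^n$.
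\end{definition}

By Lemmas~\ref{lem:density} and~\ref{lem:linear}, such an extension is unique.

\section{Solution of a nondegenerate law}\label{sec:solution}

\subsection{Setup}
Let $X/S$ be as in \S\ref{sub:setup}, with a nondegenerate strict law. We define $M\subset\cB\times\cB$ to be the subsheaf of sections that are locally of the form $\phi_w(a)$, where $w$ is a linear term and $a$ is a section of $X^n$. No condition is imposed on $a$. In particular $M$ contains $\phi(X)$.

For each $w$ we fix an $X^n$-dense open subscheme $E_w\subset X^n\times X$ on which $(a,x)\mapsto\lambda_w(a)x$ is a morphism.

\subsection{The quasigroup structure}

\begin{defprop}\label{dp:operations}
For each operation $\star$ there is a unique morphism of sheaves $\star:M\times M\to M$ such that
\[
\phi_w(a)\star\phi_{w'}(a')=\phi_{w\star w'}(a,a')
\]
for all linear terms $w,w'$ and all sections $a,a'$.
\end{defprop}

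\begin{proof}
We must show that the right side depends only on $u=\phi_w(a)$ and $u'=\phi_{w'}(a')$. Consider the linear term $v(z,x,z',x')=(z/x)\star(z'/x')$. We claim that, over $E_w\times E_{w'}$,
\begin{equation}\label{eq:welldefined}
\phi_{w\star w'}(a,a')=\phi_v\bigl(\lambda_w(a)x,\;x,\;\lambda_{w'}(a')x',\;x'\bigr).
\end{equation}
By Lemma~\ref{lem:linear}, the conditions
\[
(a,a')\in D_{w\star w'},\qquad (w(a),x)\in U_\cdot,\qquad (w'(a'),x')\in U_\cdot
\]
define an $S$-dense open subscheme. On it we have $\lambda_w(a)x=w(a)x$ and $\lambda_{w'}(a')x'=w'(a')x'$. So the argument of $\phi_v$ lies in $D_v$, and both sides of \eqref{eq:welldefined} equal $\phi(w(a)\star w'(a'))$. Lemma~\ref{lem:density} gives the claim.

Now take two presentations of $u=(\lambda,\rho)$ and two of $u'=(\lambda',\rho')$. Locally we can choose $x$ and $x'$ such that \eqref{eq:welldefined} applies to both. In both cases its right side is $\phi_v(\lambda x,x,\lambda'x',x')$.
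\end{proof}

In particular, $\phi(x)\star\phi(y)=\phi(x\star y)$ for $(x,y)\in U_\star$.

\begin{proposition}\label{prop:identities}
Every identity that holds generically on $X$ holds on $M$. In particular, $M$ is a sheaf of quasigroups.
\end{proposition}

\begin{proof}
Suppose that $v=v'$ holds on an $S$-dense open subscheme $O\subset D_v\cap D_{v'}$ of $X^m$. The assertion is local, so it is enough to prove that
\[
v(\phi_{w_1},\dots,\phi_{w_m})=v'(\phi_{w_1},\dots,\phi_{w_m})\quad\text{in }M(X^n)
\]
for linear terms $w_1,\dots,w_m$ with $n$ variables in total. Over the inverse image of $O$, the two sides are $\phi(v(w_1,\dots,w_m))$ and $\phi(v'(w_1,\dots,w_m))$, which are equal. Lemmas~\ref{lem:linear} and~\ref{lem:density} give equality over $X^n$. For the last assertion, apply this to \eqref{eq:quasigroup}.
\end{proof}

\begin{lemma}\label{lem:action}
Let $u=(\lambda,\rho)\in M(T)$, and let $E\subset X_T$ be a $T$-dense open subscheme on which $\lambda$ is defined. Then $u\cdot\phi(x)=\phi(\lambda x)$ for every section $x$ of $E$ over a $T$-scheme.
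\end{lemma}

\begin{proof}
The sections $\phi_w(a)\cdot\phi(x)$ and $\phi(\lambda_w(a)x)$ over $E_w$ agree where $a\in D_w$ and $(w(a),x)\in U_\cdot$. Hence they agree on $E_w$. Locally on $T$ we may write $u=\phi_w(a)$, and by pullback the formula holds over a $T$-dense open subscheme of $E$. By Lemma~\ref{lem:density} it holds over $E$.
\end{proof}

\subsection{Representability}

\begin{proposition}\label{prop:open}
The morphism $\phi:X\to M$ is representable by open immersions.
\end{proposition}

\begin{proof}
Let $u=(\lambda,\rho)\in M(T)$ and $E$ be as in Lemma~\ref{lem:action}. Let $E'\subset E$ be the open subscheme where $(\lambda x,x)\in U_/$, and let $V\subset T$ be its image. Then $V$ is open and $E'\to V$ is an fppf cover. Over $E'$ we have
\[
u=\phi(\lambda x)/\phi(x)=\phi\bigl((\lambda x)/x\bigr).
\]
Since $\phi$ is a monomorphism of sheaves, $u|_V$ lies in $\phi(X(V))$.

Conversely, suppose that $u$ pulls back to $\phi(a)$ under $T'\to T$. Locally on $T'$ there is a section $x$ of $E$ with $(a,x)\in U_\cdot$. Then $(\lambda x,x)=(ax,x)$ lies in $U_/$, so $x$ is a section of $E'$. Hence $T'\to T$ factors through $V$. This shows that $X\times_MT=V$.
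\end{proof}

From now on we regard $X$ as an open subsheaf of $M$.

\begin{proposition}\label{prop:space}
The sheaf $M$ is a solution of the law. It is smooth over $S$ if $X$ is, and the division map $\delta:X\times X\to M$, $(z,x)\mapsto z/x$, is an fppf cover.
\end{proposition}

\begin{proof}
The pullback of $\delta$ along $u\in M(T)$ is the functor of those $x\in X_T$ for which $ux\in X$. It is an open subscheme of $X_T$ by Proposition~\ref{prop:open}, and it is $T$-dense by Lemma~\ref{lem:action}. So $\delta$ is representable, faithfully flat and locally of finite presentation, and it is smooth if $X$ is. By Artin's theorem \cite[04S6]{SP}, a sheaf that receives such a morphism from a scheme is an algebraic space. Flatness, local finite presentation and smoothness over $S$ descend along $\delta$. The open subspace $X\subset M$ is $S$-dense, because $\delta^{-1}(X)$ contains $U_/$ and $\delta$ is faithfully flat.

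Finally, let $u,u'\in M(T)$. Locally on $T$ there is a section $x$ of $X$ such that $ux$ and $u'x$ lie in $X$. The equalizer of $u$ and $u'$ is that of $ux$ and $u'x$, which is a closed subscheme. Hence $M$ is separated.
\end{proof}

\subsection{Necessity and uniqueness}\label{sub:unique}
Consider now any strict law that has a solution $M'$. The translations by $u\in M'(T)$ are automorphisms of $M'_T$. As $X_T$ is $T$-dense in $M'_T$, they restrict to elements of $\cB(T)$. This gives a morphism $\phi':M'\to\cB\times\cB$ extending $\phi$. A linear term $w$ defines a morphism $X^n\to M'$, and $\phi'\circ w$ extends $\phi\circ w$. So the law is nondegenerate, and
\begin{equation}\label{eq:compare}
\phi_w(a)=\phi'(w(a))\qquad\text{for all sections $a$ of $X^n$}.
\end{equation}

Locally, every section of $M'$ can be written $u=(ux)/x$ with $x$ and $ux$ in $X$, and the same $x$ can be used for two given sections. Hence $\phi'$ is a monomorphism, and every section of $M'$ is locally of the form $w(a)$. By \eqref{eq:compare} and Definition-Proposition~\ref{dp:operations}, $\phi'$ is an isomorphism of quasigroups from $M'$ onto $M$. It is the only one that restricts to the identity of $X$, since $\delta$ is an epimorphism. We have now proved all of Theorem~\ref{thm:base} except (3).

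\section{Moufang laws}\label{sec:moufang}

\subsection{Nondegeneracy}
We keep the notation of \S\ref{sub:setup}.

\begin{proposition}\label{prop:moufang}
A strict law that satisfies \eqref{eq:moufang} generically is nondegenerate.
\end{proposition}

\begin{proof}
Let $(a,b,c)$ be the tautological point of $W$. The identities
\[
(ab)(za)=(a(bz))a,\qquad (by)(ab)=(b(ya))b
\]
are instances of \eqref{eq:moufang}. They hold on $S$-dense open subschemes of $W\times X$, so they hold wherever both sides are defined. Reading them as identities between maps of $z$ and of $y$, respectively, we get
\[
L_cR_a=R_aL_aL_b,\qquad R_cL_b=R_bL_bR_a\qquad\text{in }\cB(W).
\]
These are the equations \eqref{eq:words}, which give $\phi(c)$ in terms of $\phi(a)$ and $\phi(b)$. They can also be solved for $\phi(b)$ and for $\phi(a)$:
\begin{align*}
L_b&=L_a^{-1}R_a^{-1}L_cR_a, & R_b&=R_cL_bR_a^{-1}L_b^{-1};\\
R_a&=L_b^{-1}R_b^{-1}R_cL_b, & L_a&=R_a^{-1}L_cR_aL_b^{-1}.
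\end{align*}
In each line, substitute the first formula into the second. We find that for each operation $\star$ there is a pair $\omega_\star$ of group words in four letters such that
\[
\phi(x\star y)=\omega_\star(\phi(x),\phi(y))\qquad\text{over }U_\star.
\]
Define $\phi_w$ recursively, by $\phi_w=\phi$ if $w$ is a variable and by $\phi_{w\star w'}=\omega_\star(\phi_w,\phi_{w'})$. Since $\cB$ is a sheaf of groups, $\phi_w$ is a section over the whole of $X^n$. By induction it restricts to $\phi\circ w$ over $D_w$.
\end{proof}

\subsection{The unit}

\begin{proof}[Proof of Theorem~\ref{thm:base}\,(3)]
By Propositions~\ref{prop:moufang}, \ref{prop:space} and~\ref{prop:identities}, the law has a solution $M$, and $M$ satisfies \eqref{eq:moufang}. A nonempty quasigroup with this identity is a loop \cite{Kun96}; we recall the argument. Choose $a$ and put $e=a\ld a$. Then
\[
(xa)(ex)=(x(ae))x=(xa)x,
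\]
so $ex=x$ for all $x$. Taking $x=z=e$ in \eqref{eq:moufang} gives $ye=(ye)e$, so $ye=y$ for all $y$.

Thus the morphism $X\to M$, $a\mapsto a\ld a$, takes the same value on any two sections of $X$. It descends along the fppf cover $X\to S$ to a unit $e\in M(S)$.
\end{proof}

\begin{remark}
We have not assumed that $X$ contains a unit. A \emph{local algebraic loop} is a variety with a point $e$ and rational operations which satisfy \eqref{eq:quasigroup}, are regular at $(e,e)$, and have $e$ as a unit. For such an object it does not matter which of the usual Moufang identities is imposed. Indeed, the points centered at $e$ with values in an Artin local algebra form a loop, and in a loop these identities are equivalent. So \eqref{eq:moufang} holds on all infinitesimal neighborhoods of $(e,e,e)$, and hence as an identity of rational maps. Theorem~\ref{thm:field} therefore applies to every local algebraic Moufang loop.
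\end{remark}

\begin{example}
Let $\mathbb{O}$ be an octonion algebra over a field of characteristic different from $2$, and let $X$ be its space of elements of trace zero. For $x,y\in X$ write $xy=-\langle x,y\rangle+x\times y$, with $\langle x,y\rangle$ a scalar and $x\times y\in X$. Then
\[
x*y=\frac{x+y+x\times y}{1-\langle x,y\rangle}
\]
is a nonassociative birational Moufang law on $\mathbb{A}^7$. The loop $M$ is $\mathbb{O}^\times/\mathbb{G}_m$, the complement of the norm quadric in $\mathbb{P}^7$, and $j(x)=[1+x]$.
\end{example}

\begin{remark}
The same proof applies to \emph{conjugacy closed} laws, which satisfy $x(yz)=((xy)/x)(xz)$ and $(zy)x=(zx)(x\ld(yx))$ generically. For $c=ab$ these identities give
\[
R_c=L_aR_bL_a^{-1}R_a,\qquad L_c=R_bL_aR_b^{-1}L_b,
\]
and again one can solve for $\phi(a)$ and for $\phi(b)$. So strict conjugacy closed laws have solutions. The Bol identity gives a word for $L_{x(yx)}$, but by the examples of \cite{GN11} it does not imply nondegeneracy.
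\end{remark}

\section{Multiplication groups}\label{sec:mlt}

\subsection{Setup}
In this section $k$ is algebraically closed, and $X$ is a smooth variety with a strict law, which may be degenerate. We fix an algebraically closed extension $\Omega/k$ of infinite transcendence degree. We use the notation of Appendix~\ref{app}: a \emph{family} over a variety $C$ is an element of $\cB(C)$, the field of definition of $g\in\Bir(X_\Omega)$ is $k(g)$, and $\td(g)=\trdeg_kk(g)$.

An \emph{autotopism} over a $k$-scheme $T$ is a triple $(\alpha,\beta,\gamma)\in\cB(T)^3$ such that $\gamma(xy)=\alpha(x)\beta(y)$ as $T$-rational maps. The autotopisms over $T$ form a group. Consider the following conditions.
\begin{itemize}
\item[(L)] Over a dense open subset $X^\circ\subset X$, the family $a\mapsto L_a$ is the third component of an autotopism.
\item[(R)] The same holds for the family $a\mapsto R_a$.
\end{itemize}
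The identity \eqref{eq:bol} says that $(L_aR_a,L_a^{-1},L_a)$ is an autotopism, so it implies (L). Its mirror image says that $(R_a^{-1},R_aL_a,R_a)$ is an autotopism, so it implies (R).

\begin{theorem}\label{thm:mlt}
If (L) holds, the family $L_aL_{a'}^{-1}$ over $X^2$ generates an algebraic group in the sense of Definition~\ref{def:generates}. If (L) and (R) hold, so does the family $L_aL_{a'}^{-1}R_cR_{c'}^{-1}$ over $X^4$.
\end{theorem}

We treat both cases at once. Let $B$ be $(X^\circ)^2$ or $(X^\circ)^4$, and let $(t_b)_{b\in B}$ be the family in question. Let $G\subset\Bir(X_\Omega)$ be the group generated by the $t_b$ with $b\in B(\Omega)$, and let $Z$ be its center. Fix $b_0\in B(k)$ with $t_{b_0}=1$. By Proposition~\ref{prop:bounded} and Lemma~\ref{lem:families}, it is enough to show that $\td$ is bounded on $G$.

The family $t$ is the third component of an autotopism over $B$. So every $g\in G$ is the third component of an autotopism $(\alpha,\beta,g)$ over $\Omega$. For general $a$ and $c$ we have $gL_a=L_{\alpha(a)}\beta$ and $gR_c=R_{\beta(c)}\alpha$. Hence there is a birational automorphism $\tau$ of $B_\Omega$, namely $(\alpha,\alpha)$ or $(\alpha,\alpha,\beta,\beta)$, such that
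\begin{equation}\label{eq:conjugation}
g\,t_b\,g^{-1}=t_{\tau(b)}
\end{equation}
as families over a dense open subset of $B_\Omega$.

\subsection{Infinitesimal autotopisms}

\begin{lemma}\label{lem:infinitesimal}
Let $T$ be a $k$-scheme of finite type, and let $(\alpha,\beta,\gamma)$ be an autotopism over $T$ whose restriction to $T_{\mathrm{red}}$ is trivial. Then $\gamma$ is defined on the whole of $X_T$.
\end{lemma}

\begin{proof}
Let $O\subset W_T$ be the open subscheme of triples $(x,y,z)$ such that $\alpha$ is defined at $x$ and $\beta$ at $y$. The morphism $(\alpha(x),\beta(y))$ agrees with $(x,y)$ on $O_{\mathrm{red}}$, so it factors through $(U_\cdot)_T$. Hence $\alpha(x)\beta(y)$ is a morphism $O\to X_T$, and it represents the $T$-rational map $\gamma(z)$.

The projection $z:O\to X_T$ is smooth. It is also surjective: by strictness, each of $x$ and $y$ identifies a geometric fiber of $z:W\to X$ with a dense open subset of $X$. Domains of definition descend along faithfully flat morphisms \cite[\S2.5, Proposition~5]{BLR90}, so $\gamma$ is defined everywhere.
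\end{proof}

Choose dense affine open subsets $U\subset X$ and $B'\subset B$, with \'etale coordinates on $B'$. For $r\geq1$, the $r$th infinitesimal neighborhood of the diagonal of $B'$ is $B'\times\Spec k[u]/(u)^{r+1}$, where $u$ is a tuple of variables. We write its points as $(b,b+u)$.

By Lemma~\ref{lem:infinitesimal}, $t_{b+u}t_b^{-1}$ is everywhere defined over this scheme. It is the identity modulo $u$, so it preserves $U$. Its comorphism has the form
\[
f\longmapsto\sum_{|I|\leq r}D_I(f)\,u^I,\qquad D_I:k[U]\longrightarrow k[B']\otimes k[U].
\]
For $b\in B'(\Omega)$, the specialization $D_I(b)$ is a differential operator of order at most $|I|$ on $\Omega[U]$, and hence on $\Omega(X)$. Let $V_r$ be the $\Omega$-span of the $D_I(b)$ with $|I|\leq r$ and $b\in B'(\Omega)$.

\begin{lemma}\label{lem:representation}
The space $V_r$ is finite-dimensional and defined over $k$. Moreover,
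\begin{itemize}
\item[(1)] the formula $\pi_r(g)D=(g^*)^{-1}Dg^*$ defines a homomorphism $\pi_r:G\to\GL(V_r)$;
\item[(2)] $b\mapsto\pi_r(t_b)$ is a morphism $B\to\GL(V_r)$ defined over $k$;
\item[(3)] $\bigcap_r\ker\pi_r\subset Z$.
\end{itemize}
\end{lemma}

\begin{proof}
An operator of order at most $r$ is determined by its values on the finitely many monomials of degree at most $r$ in a set of generators of $k[U]$. For each such monomial $f$, the functions $D_I(b)f$ lie in a finite-dimensional space independent of $b$. Thus $V_r$ is finite-dimensional, and $D_I$ is a finite sum of tensors of a function on $B'$ with an operator on $k[U]$. It follows that $V_r$ is defined over $k$, and that it is already spanned by the $D_I(b)$ with $b$ in any dense open subset.

(1) For general $b$, equation \eqref{eq:conjugation} gives
\[
g\,t_{b+u}t_b^{-1}g^{-1}=t_{\tau(b)+v(u)}\,t_{\tau(b)}^{-1},
\]
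where the components of $v(u)$ lie in the ideal $(u)$. Comparing coefficients, $\pi_r(g)D_I(b)$ is a linear combination of the $D_J(\tau(b))$ with $|J|\leq|I|$.

(2) Let $b_1\in B(k)$. Choose functions $f_i\in k[U]$ and general points $x_i\in U(k)$ such that the linear forms $D\mapsto(Df_i)(x_i)$ form a basis of the dual of $V_r$. For $D\in V_r$, the value of the $i$th form on $\pi_r(t_b)D$ is $D(f_i\circ t_b)(t_b^{-1}x_i)$. Since the $x_i$ are general, this is a regular function of $b$ near $b_1$. It is defined over $k$ if $D$ is.

(3) Let $g$ lie in every kernel, and fix $b\in B'(\Omega)$. The families $t_{b'}t_b^{-1}$ and $gt_{b'}t_b^{-1}g^{-1}$, with parameter $b'$, agree on all infinitesimal neighborhoods of $b$. By Krull's intersection theorem they agree over $B_\Omega$. The elements $t_{b'}t_b^{-1}$ generate $G$ because $t_{b_0}=1$. So $g$ is central.
\end{proof}

\begin{proposition}\label{prop:secondcenter}
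For large $r$, the group $N=\ker\pi_r$ satisfies $[n,t_b]\in Z$ for all $n\in N$ and $b\in B(\Omega)$.
\end{proposition}

\begin{proof}
The closed subsets $C_r=\{(b,b'):\pi_r(t_b)=\pi_r(t_{b'})\}$ of $B\times B$ decrease with $r$, since $V_r\subset V_{r+1}$. Take $r$ so large that $C_{r'}=C_r$ for all $r'\geq r$.

Let $n\in N$. For general $b$ we have $[n,t_b]=t_{\tau(b)}t_b^{-1}$ by \eqref{eq:conjugation}, and this element lies in $N$. So $(\tau(b),b)$ lies in $C_r$, hence in every $C_{r'}$. By Lemma~\ref{lem:representation}\,(3), $[n,t_b]$ is central. The condition that $[n,t_b]$ commute with a given element of $G$ is closed in $b$, so $[n,t_b]$ is central for all $b$.
\end{proof}

\subsection{Commutators}
Fix $r$ and $N$ as in Proposition~\ref{prop:secondcenter}. The group $\Aut(\Omega/k)$ acts on $G$, and we denote the action by $g\mapsto g^\sigma$. The next lemma says that an element of $G$ is determined by its commutators up to a bounded number of parameters.

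\begin{lemma}\label{lem:determined}
Let $g\in G$, and let $K\subset\Omega$ be finitely generated over $k$. Suppose that $[g^\sigma,t_b]=[g,t_b]$ for all $\sigma\in\Aut(\Omega/K)$ and $b\in B(\Omega)$. Then $\td(g)\leq\trdeg_kK+2\dim X$. In particular, $\td$ is bounded on $Z$.
\end{lemma}

\begin{proof}
Let $x\in X(\Omega)$ be generic over $k(g)$, and put $y=g(x)$. Let $\sigma\in\Aut(\Omega/K(x,y))$ and $g'=g^\sigma$. Then $x$ is generic over $k(g')$, and $g'(x)=y$. Take $b$ generic over $k(g,g',x)$. The point $x$ is generic over $k(g,b)$ and over $k(g',b)$, so we may compute
\[
g(t_bx)=[g,t_b](t_by)=[g',t_b](t_by)=g'(t_bx).
\]
The map $b\mapsto t_bx$ is dominant, because $a\mapsto ax'$ is dominant for every $x'$. So $t_bx$ is generic over $k(g,g')$, and therefore $g=g'$. It follows that $k(g)$ is algebraic over $K(x,y)$. For the last assertion take $K=k$.
\end{proof}

Let $G_m$ be the set of products of $m$ elements of the form $t_bt_{b'}^{-1}$. These sets are symmetric, contain $1$, and exhaust $G$. An irreducible constructible subset of an algebraic group that contains $1$ generates a closed subgroup in boundedly many steps \cite[Proposition~2.2]{Bor91}. By Lemma~\ref{lem:representation}\,(2), there is therefore an $m$ with
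\begin{equation}\label{eq:cosets}
G=G_mN.
\end{equation}
By Schreier's lemma, $N$ is generated by $N\cap G_{2m+1}$. The parameters in $B^{4m+2}$ whose product lies in $N$ form a closed subset defined over $k$. We decompose it into finitely many smooth varieties $F_1,\dots,F_\ell$. Thus $N$ is generated by the members $n_f$ of finitely many families, parametrized by the $F_i$.

\begin{proposition}\label{prop:kernel}
The function $\td$ is bounded on $N$.
\end{proposition}

\begin{proof}
The families $c_i(f,b)=[n_f,t_b]$ over $F_i\times B$ take values in $Z$, and they are trivial for $b=b_0$. Apply Proposition~\ref{prop:bounded} to their product, which is a family over $\prod_i(F_i\times B)$. This is permitted by Lemma~\ref{lem:determined}. We obtain a connected commutative algebraic $k$-group $\bZ$, with $\bZ(\Omega)\subset Z$, such that each $c_i$ is a morphism $F_i\times B\to\bZ$.

Let $\bZ_u$ be the largest connected unipotent subgroup of $\bZ$. Then $\bZ/\bZ_u$ is an extension of an abelian variety by a torus. Choose $f_i\in F_i(k)$, and put
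\[
c_i'(f,b)=c_i(f,b)\,c_i(f_i,b)^{-1}.
\]
This morphism is trivial on $\{f_i\}\times B$ and on $F_i\times\{b_0\}$. A morphism from a product of two smooth varieties that is trivial on two such axes is trivial if its target is an abelian variety \cite[Theorem~3.4]{Mil86} or a torus \cite{Ros61}. Applying these two facts in turn, we see that $c_i'$ takes values in $\bZ_u$.

Embed $\bZ_u$ in a group of upper unitriangular matrices. The entries of $c_i'$ lie in $\mathcal{O}(F_i)\otimes\mathcal{O}(B)$. Hence they lie in $\mathcal{O}(F_i)\otimes E$ for a finite-dimensional subspace $E\subset\mathcal{O}(B)$, which we take to contain $1$ and to be independent of $i$. Let $E^s$ be the span of the products of $s$ elements of $E$. The upper unitriangular matrices whose $(p,q)$ entry lies in $\Omega\otimes E^{q-p}$ for all $p<q$ form a group $\mathcal{U}$. An element of $\mathcal{U}$ is given by a fixed number $d$ of coordinates in $\Omega$.

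For $n\in N$, let $\kappa(n)$ be the map $b\mapsto[n,t_b]$. Since these commutators are central, $\kappa(nn')=\kappa(n)\kappa(n')$. For a generator we have $\kappa(n_f)=c_i(f_i,\cdot)\,c_i'(f,\cdot)$. So every $\kappa(n)$ is the product of a morphism $B\to\bZ$ defined over $k$ and a morphism $B_\Omega\to(\bZ_u)_\Omega$ that belongs to $\mathcal{U}$. It is therefore defined over a field $K$ generated over $k$ by $d$ elements. For $\sigma\in\Aut(\Omega/K)$ we get $\kappa(n^\sigma)=\kappa(n)^\sigma=\kappa(n)$. Lemma~\ref{lem:determined} gives $\td(n)\leq d+2\dim X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mlt}]
The function $\td$ is at most $2m\dim B$ on $G_m$. By \eqref{eq:cosets} and Proposition~\ref{prop:kernel}, it is bounded on $G$. Proposition~\ref{prop:bounded} shows that $t$ generates an algebraic group. By Lemma~\ref{lem:families}, the whole family over $X^2$ or $X^4$ is induced by a morphism to that group.
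\end{proof}

\subsection{Structure of algebraic Bol loops}

\begin{corollary}\label{cor:regular}
The left translations of an algebraic Bol loop $Q$ generate a connected algebraic group $\bG$ that acts faithfully and regularly on $Q$, and $x\mapsto L_x$ is a morphism $Q\to\bG$. If $Q$ is Moufang, the same holds for the group generated by all left and right translations.
\end{corollary}

\begin{proof}
The graph of the multiplication is a strict law on $Q$, and $L_e=R_e=1$. So Theorem~\ref{thm:mlt} gives the group $\bG$, acting rationally on $Q$. There is a surjective morphism $Q^n\to\bG$ given by a word in translations, and the induced map $Q^n\times Q\to Q$ is a morphism. The word map is faithfully flat over a dense open subset $\bG^\circ$. By \cite[\S2.5, Proposition~5]{BLR90}, the action is regular on $\bG^\circ\times Q$. Every element of $\bG(k)$ is an automorphism of $Q$, and the translates of $\bG^\circ$ cover $\bG$. Hence the action is regular.
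\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bol}]
Part (1) is a case of Theorem~\ref{thm:mlt}. For (2), let $\bG$ be the group generated by the left translations, as in Corollary~\ref{cor:regular}, and let $\bH$ be the scheme-theoretic stabilizer of $e$. The morphism
\begin{equation}\label{eq:product}
Q\times\bH\longrightarrow\bG,\qquad(x,h)\longmapsto L_xh,
\end{equation}
is an isomorphism, with inverse $g\mapsto(ge,L_{ge}^{-1}g)$. So $\bH$ is smooth and connected, and $Q=\bG/\bH$. Homogeneous spaces of algebraic groups are quasi-projective \cite{Bri17}, so $Q$ is quasi-projective.

The group $\bH$ acts faithfully on a sufficiently large infinitesimal neighborhood of $e$, so it is affine. By Chevalley's theorem \cite{Bri17}, $\bG$ has a largest smooth connected affine subgroup $\bG_{\mathrm{aff}}$, and $A=\bG/\bG_{\mathrm{aff}}$ is an abelian variety. As $\bH\subset\bG_{\mathrm{aff}}$, we obtain a surjective morphism $p:Q=\bG/\bH\to A$. From $xy=L_xL_ye$ we get $p(xy)=p(x)+p(y)$. Finally, \eqref{eq:product} restricts to an isomorphism $p^{-1}(0)\times\bH\cong\bG_{\mathrm{aff}}$. So $p^{-1}(0)$ is smooth, connected and affine.
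\end{proof}

\section{Galois descent}\label{sec:descent}

It remains to see that, over an arbitrary field, the algebraic space given by Theorem~\ref{thm:base} is a quasi-projective variety.

\begin{proof}[Proof of Theorem~\ref{thm:field}]
By Lemma~\ref{lem:strict} we may assume that $X$ is smooth and that the law is strict. Theorem~\ref{thm:base} gives a smooth separated algebraic space $M$ with a Moufang loop structure, which contains $X$ as a $k$-dense open subspace. So $M$ is geometrically irreducible. It is quasi-compact because it is covered by $X\times X$.

Let $k_s$ be a separable closure of $k$. For every geometric point $u$ of $M$, the points $x$ of $X$ with $ux\in X$ form a dense open set, and this set meets $X(k_s)$. Hence $M_{k_s}$ is covered by the open subschemes $R_x^{-1}(X_{k_s})$ with $x\in X(k_s)$. Finitely many suffice, so $M_{k'}$ is a scheme for some finite Galois extension $k'/k$.

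By Theorem~\ref{thm:bol}\,(2), $M_{k'}$ becomes quasi-projective over an algebraic closure of $k'$. Quasi-projectivity of varieties descends along field extensions, so $M_{k'}$ is quasi-projective. Galois descent is effective for quasi-projective schemes \cite[\S6.2, Example~B]{BLR90}. Thus $M$ is a scheme, and it is quasi-projective.

Let $(M,j)$ and $(M',j')$ be two pairs as in the theorem. By Lemma~\ref{lem:strict} there is a dense open subset of $X$ on which the law is strict and both $j$ and $j'$ are open immersions. Then $M$ and $M'$ are solutions of the same strict law, and uniqueness follows from \S\ref{sub:unique}. Assertions (1) and (2) follow from Corollary~\ref{cor:regular} and Theorem~\ref{thm:bol}\,(2).
\end{proof}

\appendix

\section{Groups of bounded transcendence degree}\label{app}

The results of this appendix are forms of the theorems of Weil \cite{Wei55} and Ramanujam \cite{Ram64}; see \cite{RUvS24} for a general treatment in $\Bir(X)$. The stabilization argument in Proposition~\ref{prop:bounded} is familiar from the theory of stable groups. We include proofs in the form that we use.

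Let $X$ be a variety over an algebraically closed field $k$, and let $\Omega/k$ be algebraically closed of infinite transcendence degree. A \emph{family} over a variety $C$ is an element $\theta\in\cB(C)$. The locus where two families $\theta,\theta'$ agree is closed, since its complement is the projection of the open set of pairs $(c,x)$ where both are defined and $\theta_c(x)\neq\theta'_c(x)$.

For $g\in\Bir(X_\Omega)$, let $k(g)$ be the smallest extension of $k$ in $\Omega$ over which the closure of the graph of $g$ is defined, and put $\td(g)=\trdeg_kk(g)$. The field $k(g)$ is finitely generated over $k$, and an automorphism of $\Omega/k$ fixes $g$ if and only if it is trivial on $k(g)$. We have $k(g^{-1})=k(g)$ and $k(gh)\subset k(g,h)$, where $k(g,h)$ is the compositum. So $\td(gh)\leq\td(g)+\td(h)$.

\begin{definition}\label{def:generates}
A \emph{connected algebraic subgroup} of $\Bir(X)$ is a connected algebraic group $\bG$ acting, with trivial scheme-theoretic kernel, on a variety birational to $X$. A family over $C$ \emph{generates an algebraic group} if it is induced by a morphism from $C$ to such a group $\bG$, and the image of $C(k)$ generates $\bG(k)$.
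\end{definition}

\begin{lemma}\label{lem:families}
Let $\bG$ be a connected algebraic subgroup of $\Bir(X)$. Every family $\theta$ over a variety $C$ whose generic member lies in $\bG(\Omega)$ is induced by a morphism $C\to\bG$.
\end{lemma}

\begin{proof}
We may assume that $\bG$ acts on $X$. Suppose first that all members of $\theta$ lie in $\bG$. Given $c_0\in C(k)$, the points $x\in X(k)$ such that $\theta$ is defined at $(c_0,x)$ are dense. So their scheme-theoretic stabilizers have trivial intersection, and finitely many of them, say $x_1,\dots,x_n$, already have this property. The orbit map $\bG\to X^n$ of $(x_1,\dots,x_n)$ is an immersion. Near $c_0$, the morphism $c\mapsto(\theta_c(x_i))_i$ factors through it, since $C$ is reduced. This gives the required morphism.

In general, the set of $c$ with $\theta_c\in\bG$ is the projection of a closed subset of $C\times\bG$. So it contains a dense open subset $C^\circ$. Consider the closed subset
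\[
Y=\{(c,c',g)\in C\times C\times\bG:\theta_c=\theta_{c'}g\}
\]
and its fibers $Y_c$ under the first projection. For $c\in C^\circ$, the first case shows that $Y_c$ has dimension $\dim C$ at $(c,c,1)$. By upper semicontinuity of fiber dimension, $\dim Y_c\geq\dim C$ for every $c\in C$. The second projection $Y_c\to C$ is injective, so its image meets $C^\circ$. Hence $\theta_c\in\bG$ for every $c$, and the first case applies.
\end{proof}

\begin{proposition}\label{prop:bounded}
Let $t$ be a family over a variety $B$, with $t_{b_0}=1$ for some $b_0\in B(k)$. Let $G$ be the group generated by the $t_b$ with $b\in B(\Omega)$. If $\td$ is bounded on $G$, then $t$ generates an algebraic group $\bG$, and $\bG(\Omega)=G$.
\end{proposition}

\begin{proof}
Write $g\sim h$ if $g$ and $h$ are conjugate under $\Aut(\Omega/k)$. Call $g$ and $h$ \emph{independent} if $k(g)$ and $k(h)$ are algebraically independent over $k$. These fields are then linearly disjoint, since $k$ is algebraically closed. So the class of $gh$ depends only on the classes of the independent elements $g$ and $h$.

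Let $b_1,b_1',b_2,b_2',\dots$ be independent generic points of $B$. Put $s_i=t_{b_i}t_{b_i'}^{-1}$ and $g_m=s_m\cdots s_1$, and note that $s_i\sim s_i^{-1}$. We have
\[
\td(g_{m+1})\geq\trdeg_{k(s_{m+1})}k(s_{m+1},g_{m+1})=\td(g_m).
\]
Since $\td$ is bounded, equality holds for all large $m$. Then $g_{m+1}$ is independent of $s_{m+1}$, and hence $g_m=s_{m+1}^{-1}g_{m+1}\sim g_{m+2}$.

Fix a large even $m$, put $g=g_m$, and let $h\sim g$ be independent of $g$. Then $hg\sim g_{2m}\sim g$, and $k(h,g)=k(h,hg)=k(hg,g)$. So composition defines an associative birational quasigroup law on a variety with function field $k(g)$, and this law acts rationally on $X$. By Weil's theorems \cite{Wei55}, \cite[Theorem~1]{Ros56}, we may take that variety to be a connected algebraic group $\bG$ acting regularly on a variety birational to $X$. The kernel of the action is trivial, since otherwise $g$ would be defined over a proper subfield of $k(g)$.

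Every element of $\bG(\Omega)$ is a product of two generic points, which are conjugates of $g$. So $\bG(\Omega)\subset G$. Conversely, $g$ is the generic member of a family over $B^{2m}$, and $t$ is the restriction of that family obtained by setting all but one parameter equal to $b_0$. By Lemma~\ref{lem:families}, $t$ is induced by a morphism $B\to\bG$, so $G=\bG(\Omega)$. The subgroup generated by the image of $B(k)$ is closed \cite[Proposition~2.2]{Bor91}, and its $\Omega$-points contain $G$. Hence it is $\bG(k)$.
\end{proof}

\end{document}
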